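\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,cite}
\allowdisplaybreaks
\newcommand{\tppp}{\tau\to\pi\pi\pi\nu_\tau}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cM}{{\cal M}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bG}{{\bf G}}

\begin{document}

\begin{center}
{\LARGE\bf $\tppp$ decays with a resummed a$_1(1260)$ width:\\[8pt]
three-pion unitarity and QCD constraints}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The description of $\tppp$ decays in resonance chiral theory uses an off-shell a$_1$ width taken from the first term of a series that was not resummed. We show that the resulting three-pion spectral function grows at least linearly with $Q^2$, so the short-distance constraint imposed at zero width is lost. We then sum the a$_1$ self-energy, its vertex corrections and the P-wave rescattering ladder to all orders. The new current satisfies three-pion unitarity exactly and has an analytic, ghost-free a$_1$ propagator. Its spectral function is ${\cal O}(\ln Q^2/Q^2)$. In the chiral limit it obeys the soft-pion theorem at every $Q^2$, and for $N_C\to\infty$ it reduces to resonance chiral theory. We also find the condition under which it follows the quark counting rule. The results are analytical, and no fit is performed.
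\end{abstract}

\noindent PACS: 11.15.Pg, 11.80.Jy, 12.39.Fe, 13.35.Dx\\
Keywords: Hadron tau decays, chiral Lagrangians, three-body unitarity, $1/N$ expansion.

\section{Introduction}

Three-pion decays of the $\tau$ lepton give direct access to the axial-vector current and to the a$_1(1260)$ resonance. Their form factors are constrained in three ways. Chiral symmetry fixes them at low energy \cite{CFU} and whenever one pion is soft. Perturbative QCD requires their contribution to the spectral function to vanish at large momentum transfer. Unitarity ties them to the interaction of the final pions, which is strong because both the $\rho(770)$ and the a$_1$ are wide.

G\'omez Dumm, Roig, Pich and Portol\'es \cite{DRPP}, building on Ref.~\cite{DPP}, implemented the first two constraints at zero width within resonance chiral theory (R$\chi$T) \cite{RChT}. They obtained an off-shell a$_1$ width from the two-loop absorptive part of the axial correlator, and with it a good description of the ALEPH spectrum. They pointed out that this width corresponds to a resummation only if the loop series is geometric. Their current was implemented in TAUOLA and later supplemented with scalar and tensor resonances \cite{TAUOLA,SCS}.

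Unitarity has been pursued along a different line. Dispersive a$_1$ propagators were used in Refs.~\cite{disp,JPAC}, and chiral resummations of two-meson loops in Refs.~\cite{UBW,WL}. Exact three-body unitarity requires in addition the ladder of pion exchanges \cite{AAY,Jackura,Ladders}. This was applied to $\tppp$ in Ref.~\cite{Sadasivan} and has since been extended to coupled channels \cite{coupled}. In these three-body analyses the production vertex is a free parameterization, and the chiral and short-distance constraints are not imposed on it.

The purpose of this article is to construct a current that satisfies the three kinds of constraints together, at finite width. To our knowledge none has been given before. The ladder formalism is that of Refs.~\cite{AAY,Jackura,Ladders}, and the separation of a resonance from a unitary background is the two-potential method \cite{twopot,Ladders}. The new ingredients are a form of the R$\chi$T amplitude whose constraints survive rescattering, a proof that the ladder equation is uniquely solvable at all energies, and the bounds that control its soft and asymptotic limits.

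\section{Theoretical framework}\label{s:frame}

We work in the isospin limit and write $m=m_\pi$, $z=Q^2$ and $z_0=9m^2$. The $J^P=1^+$ hadron tensor for $\pi^-(p_1)\pi^-(p_2)\pi^+(p_3)$ is $T=V_1F_1+V_2F_2$, where $V_i$ is the part of $p_i-p_3$ transverse to $Q=p_1+p_2+p_3$. With P-wave pairs only, the tensor for $\pi^0\pi^0\pi^-$ is $-T$. We use $s=(p_1+p_3)^2$, $t=(p_2+p_3)^2$, $u=z+3m^2-s-t$ and the scalar product
\begin{equation}
\langle T,T'\rangle=-\frac{1}{192(2\pi)^3z^2}\int ds\,dt\;T^*_\mu T'^\mu .
\end{equation}
Then $\|T\|^2$ is the three-pion contribution to the spectral function ${\rm Im}\,\Pi(z)$ of the neutral axial current.

With $P=p_1+p_3$ and $q=p_1-p_3$, define
\begin{equation}
W=(Q\cdot P)\,q-(Q\cdot q)\,P=\tfrac13\left[(2z+s-u)V_1+(u-t)V_2\right].
\end{equation}
The general structure with the pair $(13)$ in a P wave is a combination $\phi$ of $V_1$ and $W$ with coefficients depending on $s$ and $z$. We call it an isobar function. It generates the tensor
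\begin{equation}
\cE\phi=-\frac{\sqrt2}{F}\left[\phi+(p_1\leftrightarrow p_2)\right].
\end{equation}
The function
\begin{equation}
Z=W-\tfrac23zV_1=\tfrac13\left[(s-u)V_1+(u-t)V_2\right]
\end{equation}
is odd under $p_1\leftrightarrow p_2$, so $\cE Z=0$. Up to a factor it is the only such function. Indeed, for $\phi=A(s)V_1+3B(s)Z$ the condition $\cE\phi=0$ reads $A(s)+(s-u)[B(s)-B(t)]=0$. Applying $\partial_s\partial_t$, in the sense of distributions, gives $B'(s)=2B'(t)$ on the Dalitz plot. Hence $B$ is constant and $A=0$.

The R$\chi$T form factors of Refs.~\cite{DRPP,DPP} are subject to the short-distance relations \cite{RChT,VAP}
\begin{equation}
F_VG_V=F^2,\quad \lambda'=\frac{F^2}{2\sqrt2F_AG_V},\quad
\lambda''=\kappa\lambda',\quad 4\lambda_0=\lambda'+\lambda'',
\end{equation}
where $\kappa=2G_V/F_V-1$. They are then given by $T_{\rm tree}=\cE\phi_{\rm tree}$, with
\begin{equation}\label{tree}
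\phi_{\rm tree}=\frac23V_1+\frac{(1+\kappa)sV_1-\kappa W}{M_V^2-s}
+\frac{(1+\kappa)zsV_1-(s+\kappa z-\mu)W}{(M_V^2-s)(M_A^2-z)}
\end{equation}
and $\mu=(1+\kappa)m^2/4$. We set $\gamma=1-\mu/M_V^2>0$ and introduce
\begin{equation}\label{UY}
U=\Big(f-\frac13\Big)V_1+\frac{\kappa f}{M_V^2}\,(sV_1-W),\qquad Y=\gamma fW ,
\end{equation}
where $f(s)$ is the pion vector form factor. At tree level $f=M_V^2/(M_V^2-s)$, so $sf/M_V^2=f-1$. The first two terms of Eq.~(\ref{tree}) then add up to $U$, and the third is $(zU-Y+Z)/(M_A^2-z)$. Since $Z$ drops out,
\begin{equation}\label{tree2}
T_{\rm tree}=\cE U+\frac{\cE(zU-Y)}{M_A^2-z}=\frac{\cE(M_A^2U-Y)}{M_A^2-z}.
\end{equation}
In the last form the decrease at large $z$ no longer depends on a cancellation.

That cancellation fails if widths are inserted directly in Eq.~(\ref{tree}). The $\rho$ width of Ref.~\cite{DRPP} behaves as $M_\rho\Gamma_\rho(s)\simeq gs$, with $g=M_\rho^2/(64\pi F^2)$. We leave out the $\rho(1450)$, which only changes the constant $1/(1+ig)$ below. Let $z\to\infty$ at fixed $s/z$ and $t/z$, and define
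\begin{equation}
J=\frac{2z+s-u}{3s}+\frac{u-s}{3t}.
\end{equation}
With the $\rho$ width alone one finds $F_1\to-(2\sqrt2/3F)\,ig/(1+ig)\neq0$. The three-pion part of the a$_1$ width of Ref.~\cite{DRPP} is $(M_A^2-z)^2\|T\|^2/(M_AF_A^2)$, evaluated with this tensor. By Fatou's lemma it grows at least like $z^3$. Once this width is inserted, the third term of Eq.~(\ref{tree}) disappears asymptotically and
\begin{equation}
F_1\to-\frac{\sqrt2}{F}\left[\frac23-\frac{1+\kappa-\kappa J}{1+ig}\right]\neq0 .
\end{equation}
Thus ${\rm Im}\,\Pi$ grows at least like $z$, whereas in QCD the sum over all channels tends to a constant. This need not spoil a fit below $m_\tau^2$, but it shows that the widths must be introduced in another way if the constraint is to be kept.

\section{Rescattering of the three pions}\label{s:ladder}

From now on $f$ in Eq.~(\ref{UY}) is a form factor of finite width. Let $\delta(s)$ be the elastic P-wave phase shift, $t_1=e^{i\delta}\sin\delta$ and $\sigma=\sqrt{1-4m^2/s}$. In estimates $C$ is a generic constant and $M_V=1$, unless stated otherwise. We assume that $f$ is bounded, that $sf(s)$ has a finite limit, and that
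\begin{equation}\label{hyp}
fe^{-i\delta}\ \mbox{is real},\qquad
|\sin\delta|\le\frac{C\sigma^3s}{(1+s)\ln(2+s)} .
\end{equation}
For $m=0$ we require $f=1+{\cal O}(s\ln s)$. Both $f$ and $\delta$ are taken smooth for $s>4m^2$, with first derivatives bounded by a power of $s+1/(s-4m^2)$. The Omn\`es function of a smooth P-wave phase that tends to $\pi$ like a power is an example.

In the rest frame of $Q$, let $k$ and $\omega$ be the momentum and energy of the spectator $p_2$, and let $E=\sqrt z-\omega$. If $\vec e$ is the direction of $p_1$ in the rest frame of the pair, an isobar function reads $a_L\vec e_\parallel+a_T\vec e_\perp$, with components taken relative to the spectator. We identify it with the column $(a_L,\sqrt2a_T)$, so that
\begin{equation}\label{comp}
V_1=\sigma\,(E,\sqrt{2s}),\qquad W=\sigma\sqrt z\,(s,E\sqrt{2s}).
\end{equation}
For isobar functions we use the product $(\phi,\phi')=4\langle\phi,\phi'\rangle/F^2$, which is proportional to $z^{-3/2}\int ds\,\sigma k\,\phi^\dagger\phi'$. Then
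\begin{equation}\label{X}
\cE^\dagger\cE=1+X,\qquad XV_1=\tfrac12V_1,\qquad XZ=-Z ,
\end{equation}
where $X$ exchanges $p_1$ and $p_2$ and projects on the P wave of the pair $(13)$. The second relation holds because $V_2-V_1/2$ depends only on the spectator momentum.

Pion exchange connects two pairs, whose variables we distinguish by a prime. Let $c$ be the cosine of the angle between their spectators, and define
\begin{equation}
d=m^2-(Q-p_2-p_2')^2\equiv2kk'(c-\zeta),\qquad
\ell=\frac{Ek'c+k\omega'}{\sqrt s},\qquad \ell'=\frac{E'kc+k'\omega}{\sqrt{s'}} .
\end{equation}
In the rest frame of $P$, the pion $p_2'$ has longitudinal momentum $\ell$, transverse momentum $k'\sqrt{1-c^2}$ and energy $(s+d)/(2\sqrt s)$. With $\bar s=(\sqrt z-m)^2$, we take the exchange operator
\begin{gather}
(\cB\phi)(s)=\frac{1}{2\sqrt z\,k\sigma^2}\int_{4m^2}^{\bar s}ds'\,b(s,s')\,\frac{\phi(s')}{\sigma'},
\qquad b=\frac3\pi\int_{-1}^1\frac{n\;dc}{c-\zeta-i0},\label{B}\\
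n=\frac{16\sqrt{ss'}}{(2s+d)(2s'+d)}
\begin{pmatrix}\ell\ell'c&\ell k(1-c^2)/\sqrt2\\ k'\ell'(1-c^2)/\sqrt2&-kk'c(1-c^2)/2\end{pmatrix}.\nonumber
\end{gather}
The matrix is the product of the two P-wave vertices, projected on helicities. Each vertex carries a monopole factor, $2s/(2s+d)$ or $2s'/(2s'+d)$, which equals one at the pion pole. This is our choice for the real three-body force that unitarity leaves free. As in Refs.~\cite{Jackura,Ladders}, only physical values of $s'$ are integrated over.

On the pole, $n/(\sigma\sigma')$ is the product of the decay directions of the two pairs, and $ds'/(2\sqrt z\,k\sigma)$ is the normalized angular measure of the pair $(13)$. The factor 3 is that of the P-wave projection. Therefore $\cB=R+iX$, with $R$ real and symmetric.

We now show that $1-t_1\cB$ is invertible for every $z>z_0$ and $m\ge0$, in the space with norm
\begin{equation}
|\phi|_K^2=z^{-3/2}\int ds\,k\,|\phi/\sigma|^2 .
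\end{equation}
This norm dominates $(\phi,\phi)^{1/2}$, and hence $\|\cE\phi\|$, up to a constant.

\paragraph{Bounds on the kernel.}
Rescale the momenta so that $z=1$ and $0\le m<1/3$. A momentum is bounded by its energy, so the entries of $n$ satisfy
\begin{equation}\label{nb}
|n|\le\frac{4(s+d)(s'+d)}{(2s+d)(2s'+d)}\le4,\qquad |\partial_cn|\le\frac{C}{ss'} .
\end{equation}
For $|\zeta|\ge2$ this gives $|b|\le C/|\zeta|$. For $|\zeta|\le2$, splitting the integral at $|c-\zeta|=ss'$ gives $|b|\le C(1+|\ln ss'|+|\ln|\zeta^2-1||)$. In both cases $|b|^2\le C(ss'|\zeta^2-1|)^{-\nu/2}$, for any fixed $0<\nu\le2/5$.

If $t_\pm(s)$ are the limits of the Dalitz plot, then $4k^2k'^2(\zeta^2-1)=s(s'-t_+)(s'-t_-)$. Both sides are quadratic in $s'$, with the same roots and leading coefficient. Hence
\begin{equation}\label{row}
\int ds'\,\frac{|b|^2}{kk'}\le Cs^{-\nu}k^{\nu-1}\int\frac{k'^{\,\nu-1}\,ds'}{|s'(s'-t_+)(s'-t_-)|^{\nu/2}}\le Cs^{-\nu}k^{\nu-1}.
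\end{equation}
The last step is uniform in $m$. For $m\le1/6$ we use $k'\ge(\bar s-s')/2$ and $\bar s-t_-\ge(1-m)(1-3m)/2$. The exponents of singularities that can merge then add up to at most $\max(3\nu/2,1-\nu/2)<1$. For $m\ge1/6$ we use $k'^2\ge m(\bar s-s')$ and $s'\ge1/9$, and they add up to at most $(1+\nu)/2<1$.

By the Cauchy--Schwarz inequality, Eq.~(\ref{row}) yields
\begin{equation}\label{point}
|(t_1\cB\phi)(s)|\le C\,\frac{|t_1|}{\sigma^2}\,s^{-\nu/2}k^{\nu/2-1}\,|\phi|_K\qquad(z=1).
\end{equation}
It also bounds the Hilbert--Schmidt norm. Restoring $z$,
\begin{equation}\label{HS}
\|t_1\cB\|_{\rm HS}^2\le C\int_{4m^2/z}^{\bar s/z}dx\;\Big|\frac{t_1}{\sigma^3}(xz)\Big|^2\,x^{-\nu}\Big(\frac{\bar s}{z}-x\Big)^{\nu-1}.
\end{equation}
Thus $t_1\cB$ is compact. By Eq.~(\ref{hyp}) its norm tends to zero both for $z\to z_0$ and for $z\to\infty$.

\paragraph{Absence of homogeneous solutions.}
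Suppose that $\phi=t_1(y+\cB\phi)$. From ${\rm Im}\,t_1=|t_1|^2$ we get ${\rm Im}\,(y+\cB\phi,\phi)=(\phi,\phi)$, that is,
\begin{equation}\label{flux}
{\rm Im}\,(y,\phi)=(\phi,(1+X)\phi)=\|\cE\phi\|^2 .
\end{equation}
This is the usual flux identity of three-body theory \cite{Faddeev}. For $y=0$ it forces $\phi\propto Z$. By Eq.~(\ref{X}), a nonzero solution would then require, for all $s$,
\begin{equation}\label{hom}
\cos\delta\;Z=\sin\delta\;RZ .
\end{equation}
The components of $Z$ are $Z_L=\sigma\sqrt z\,(2s-z+m^2)/3$ and $Z_T=\sigma\sqrt s\,(3s-z-3m^2)/6$.

For $m=0$ let $s\to0$. The right-hand side of Eq.~(\ref{hom}) vanishes by Eq.~(\ref{point}), while $Z_L\to-z^{3/2}/3$. So there is no solution.

For $m>0$ consider $s_*=(z-m^2)/2$, where $t_-=4m^2$. Since $Z_T(s_*)\ne0$, Eq.~(\ref{hom}) would imply that $\sin\delta(s_*)\neq0$ and that $RZ$ is smooth near $s_*$. We show that it is not smooth. Up to a smooth factor, $RZ$ is the principal value integral of a smooth function divided by $d$, over the ball $s'\ge4m^2$ in the space of $\vec p_2{}'$. A slightly larger ball contains the ellipsoid $d=0$ in its interior, so the integral over it is smooth in $s$.

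It remains to subtract the shell $s'<4m^2$. There $d$ vanishes only for $s=s_*$, at the corner $s'=4m^2$, $c=-1$. At this corner $\ell'$ has a simple zero in $s-s_*$, and $d$ takes the value
\[
d_0=4m\big(\sqrt{m^2+\ell'^2}-m\big)\simeq2\ell'^2 .
\]
Moreover $\partial_{s'}d\simeq-1/2$ and $\partial_cd=2kk'$, so $d$ grows linearly into the shell. Integrating over the level sets of $d$ gives a smooth function, a nonzero multiple of $h_0\,d_0\ln d_0$, and a remainder ${\cal O}(d_0^2\ln d_0)$, where $h_0$ is the numerator at the corner. For the longitudinal component $h_0\propto\ell\ell'Z_L(s')/\sigma'$. Here $|\ell|\simeq\sigma\sqrt s/2\ne0$ and $Z_L(s')/\sigma'=\sqrt z\,(z_0-z)/3\neq0$. Hence $(RZ)_L$ contains $(s-s_*)^3\ln|s-s_*|$ with a nonzero coefficient, and Eq.~(\ref{hom}) fails.

The Fredholm alternative now gives the inverse of $1-t_1\cB$ at every energy.

\paragraph{Dependence on the energy.}
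Map the range of $s$ linearly on $[0,1]$. For $\nu=2/5$ the integrals in Eqs.~(\ref{row}) and (\ref{HS}) still converge when their integrands are raised to the power $11/10$. By H\"older's inequality, the points within a distance $\eta$ of the edges of the square or of the curve $\zeta^2=1$ contribute at most a positive power of $\eta$ to the Hilbert--Schmidt norm. Elsewhere, an integration by parts in $c$ bounds the $z$ derivative of the kernel by powers of $1/\eta$ and of $z+1/(z-z_0)$.

Taking for $\eta$ a small power of $|z-z'|$ shows that $t_1\cB$ is locally H\"older continuous in $z$, with a constant bounded by a power of $z+1/(z-z_0)$. Since it tends to zero at both ends of the range, $(1-t_1\cB)^{-1}$ is bounded uniformly in $z$ and has the same continuity.

\paragraph{Unitarity.}
Define
\begin{equation}
\cM=(1-t_1\cB)^{-1}t_1,\qquad S_0=1+2i\,\cE\cM\cE^\dagger .
\end{equation}
The term linear in $t_1$ is the disconnected $\pi\pi$ scattering, and the rest is the ladder. Equation~(\ref{flux}) with $y=\cE^\dagger T$ gives $\|S_0T\|=\|T\|$. As $S_0$ is also symmetric, it is unitary.

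Suppose next that $(1-t_1\cB)\phi=e^{i\delta}r$ with $r$ real. Multiplying by $e^{-i\delta}$ and subtracting the complex conjugate equation gives $\phi-\phi^*=2i\cM(1+X)\phi^*$. Hence $\cE\phi=S_0(\cE\phi)^*$. We apply this to the dressed vertices
\begin{equation}\label{dressed}
\begin{gathered}
\bU=\cE\left[\tfrac23V_1+(1-t_1\cB)^{-1}\big(U-\tfrac23V_1\big)\right],\\
\bY=\cE\,(1-t_1\cB)^{-1}Y,\qquad \bG=z\bU-\bY .
\end{gathered}
\end{equation}
For $\bY$ the condition holds because $f$ has the phase $\delta$. For $\bU$, the action of $1-t_1\cB$ on the square bracket gives
\[
U-\tfrac23t_1\cB V_1=\big(U+\tfrac13V_1\big)-\tfrac23t_1RV_1-\tfrac13(1+it_1)V_1 ,
\]
where we used $XV_1=V_1/2$. Since $1+it_1=e^{i\delta}\cos\delta$, each of the three terms is $e^{i\delta}$ times a real function. The constant $-1/3$ in Eq.~(\ref{UY}) is exactly what this requires. We conclude that
\begin{equation}\label{watson}
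\bU=S_0\bU^*,\qquad\bY=S_0\bY^*,\qquad\bG=S_0\bG^* .
\end{equation}
In particular, all scalar products among these three vectors are real.

Equation~(\ref{comp}) gives $|V_1|\le C\sigma\sqrt z$ and $|W|\le C\sigma z\sqrt s$. With $|f|\le C/(1+s)$ and the uniform bound on the inverse,
\begin{equation}\label{norms}
\|\bU\|^2+\|\bY\|^2\le C\,(z-z_0)\ln(2+z).
\end{equation}

\section{The resummed width of the a$_1$ resonance}\label{s:width}

According to Eq.~(\ref{tree2}), $\bG/F_A$ is the dressed a$_1\to\pi\pi\pi$ vertex. We define the off-shell width by
\begin{equation}\label{width}
M_A\Gamma_{{\rm a}_1}(z)=\frac{w(z)}{F_A^2}\,\|\bG\|^2,\qquad
w(z)=\left(\frac{\Lambda^2+M_A^2}{\Lambda^2+z}\right)^4 ,
\end{equation}
with $M_A^2>z_0$ and any $\Lambda>0$. At $z=M_A^2$ this is the three-pion formula of Ref.~\cite{DRPP}, with the residue replaced by its dressed version. The factor $w$ is a dipole at each vertex of the loops. We show in Sect.~\ref{s:QCD} that some such damping is unavoidable.

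The self-energy and the correction to the current--a$_1$ vertex follow from their absorptive parts:
\begin{align}
D(z)&=M_A^2-z-\frac{z-z_0}{\pi}\int_{z_0}^\infty\frac{M_A\Gamma_{{\rm a}_1}(z')\,dz'}{(z'-z_0)(z'-z)},\label{D}\\
N(z)&=1+\frac{1}{\pi F_A^2}\int_{z_0}^\infty\frac{w(z')\,\langle\bG,\bU\rangle(z')}{z'-z}\,dz' .\label{N}
\end{align}
Both integrals converge by Eq.~(\ref{norms}). Their densities are H\"older continuous and vanish at $z_0$, so the boundary values at $z+i0$ are continuous. Summing all insertions, the hadron tensor and the three-pion $S$ matrix are
\begin{equation}\label{main}
\boxed{\;T=\bU+\frac{N}{D}\,\bG ,\qquad
S=S_0+\frac{2iw}{F_A^2D}\,|\bG\rangle\langle\bG^*|\; }
\end{equation}
This is our main result. It has the following properties.
\begin{itemize}
\item[i)] $N$ and $D$ are analytic outside $[z_0,\infty)$, and $D$ has no zeros there.
\item[ii)] $S$ is symmetric and unitary, and $T=ST^*$.
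\item[iii)] ${\rm Im}\,\Pi=\|T\|^2={\cal O}(\ln z/z)$ for $z\to\infty$. No other choice of subtraction polynomial in $N$ gives a vanishing spectral function.
\item[iv)] For $m=0$ the soft-pion theorem of current algebra \cite{soft} holds at every $z$:
\begin{equation}\label{soft}
\lim_{p_2\to0}T=-\frac{\sqrt2}{F}\,f(z)\,(p_1-p_3),\qquad\lim_{p_3\to0}T=0 .
\end{equation}
\item[v)] For $m=0$ and $z\to0$ at fixed $s/z$ and $t/z$,
\begin{equation}\label{low}
F_1=-\frac{2\sqrt2}{3F}\left[1+\frac32\big(f(s)-1\big)+\kappa\,\frac{3s-2z}{2M_V^2}+{\cal O}(z^2\ln z)\right].
\end{equation}
This is the ${\cal O}(p^4)$ expansion of R$\chi$T, completed with the pion loop contained in $f$.
\item[vi)] For $N_C\to\infty$, with the narrow-resonance scaling of Eq.~(\ref{largeN}) below, $F(T-T_{\rm tree})\to0$ in measure on bounded parts of the physical region.
\end{itemize}
On the cut $D$ can vanish only where the width does, and the statements about $T$ and $S$ refer to points with $D\neq0$.

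To prove i), notice that
\[
{\rm Im}\,D=-\,{\rm Im}\,z\left[1+\frac1\pi\int\frac{M_A\Gamma_{{\rm a}_1}(z')\,dz'}{|z'-z|^2}\right],
\]
while $D\ge M_A^2-z>0$ for real $z\le z_0$.

For ii), write $\tilde w=w/F_A^2$. By Eq.~(\ref{watson}), $S=(1+2i\tilde w|\bG\rangle\langle\bG|/D)\,S_0$. Since ${\rm Im}\,D=-\tilde w\|\bG\|^2$, the first factor multiplies $\bG$ by the phase $D^*/D$ and leaves its orthogonal complement unchanged. So $S$ is unitary, and it is symmetric by Eq.~(\ref{main}). For any number $\alpha$,
\[
S\,(\bU+\alpha\bG)^*=\bU+\frac{(\alpha D)^*+2i\tilde w\langle\bG,\bU\rangle}{D}\,\bG .
\]
Thus $T=ST^*$ holds when ${\rm Im}\,(\alpha D)=\tilde w\langle\bG,\bU\rangle$, which is the case for $\alpha=N/D$.

The same relations give the resummed correlator. From the identity ${\rm Im}\,(\alpha^2D)=2\,{\rm Re}\,\alpha\;{\rm Im}\,(\alpha D)-|\alpha|^2\,{\rm Im}\,D$ we obtain
\begin{equation}
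\|T\|^2=\|\bU\|^2+{\rm Im}\,\frac{F_A^2N^2}{w\,D}.
\end{equation}
As $1/w$ is a polynomial, the resonant term has only the unitarity cut. Within the present scheme this answers the question left open in Ref.~\cite{DRPP}. The self-energy insertions form a geometric series, but the two-loop absorptive part also contains the background $\|\bU\|^2$ and the vertex correction, and these two do not iterate.

\section{Short-distance and chiral constraints}\label{s:QCD}

\paragraph{High energy.}
Equation~(\ref{main}) can be written as $T=[(D+zN)\,\bU-N\bY]/D$. Since $z\langle\bG,\bU\rangle-\|\bG\|^2=\langle\bG,\bY\rangle$, Eqs.~(\ref{D}) and (\ref{N}) give
\begin{gather}
D+zN=M_\infty^2+\frac1\pi\int\frac{\tilde w\,\langle\bG,\bY\rangle}{z'-z}\,dz',\\
M_\infty^2=M_A^2+\frac1\pi\int\tilde w\left[\frac{\|\bG\|^2}{z'-z_0}-\langle\bG,\bU\rangle\right]dz' .\label{Minf}
\end{gather}
By Eq.~(\ref{norms}), the densities $\tilde w\|\bG\|^2$, $z\tilde w\langle\bG,\bU\rangle$ and $z\tilde w\langle\bG,\bY\rangle$ are ${\cal O}(\ln z/z)$. Their Cauchy integrals are ${\cal O}(\ln^2z/z)$ on the cut. To see this, use H\"older continuity for $|z'-z|<z^{-r}$, with $r$ large, and absolute values elsewhere. Hence $D=-z+{\cal O}(1)$, $N=1+{\cal O}(1/z)$ and $D+zN=M_\infty^2+{\cal O}(1/z)$. It follows that
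\begin{equation}\label{asy}
\Big\|\,T-\frac{M_\infty^2\bU-\bY}{D}\,\Big\|^2={\cal O}(\ln z/z^3),
\end{equation}
and Eq.~(\ref{norms}) gives $\|T\|^2={\cal O}(\ln z/z)$.

At fixed $s/z$ and $t/z$, Eq.~(\ref{point}) shows that the ladder changes the form factors of $\bU$ and $\bY$ by ${\cal O}(|t_1|\sqrt{\ln z})$, which tends to zero. With $L=\lim sf(s)/M_V^2$, and apart from the factor $-\sqrt2/F$, the coefficients of $V_1$ tend to
\begin{equation}\label{wide}
-\tfrac13+\kappa L(1-J)\quad\mbox{for }\bU,\qquad\gamma M_V^2LJ\quad\mbox{for }\bY .
\end{equation}
The first limit never vanishes identically, because $J$ is not constant. By Fatou's lemma $\|\bU\|^2$ grows at least like $z$, and so $\|\bG\|^2$ grows at least like $z^3$. Adding a nonzero polynomial to $N$ would therefore make $\|T\|^2$ grow at least like $z$. This completes the proof of iii).

The same bound explains the factor $w$. If $1/D$ has a positive spectral representation, then $-D$ maps the upper half plane into itself and $\int^\infty\Gamma_{{\rm a}_1}\,dz/z^2$ is finite. This excludes $w=1$.

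\paragraph{Soft pions.}
Set $m=0$, rescale to $z=1$ and take $\nu=2/5$. Let $\phi_0$ be $U-2V_1/3$ or $Y$, and $\phi=\phi_0+t_1\cB\phi$. By Eq.~(\ref{comp}), $|\phi_0|\le C\sqrt s$. By Eq.~(\ref{point}), $|t_1\cB\phi|\le Cs^{4/5}k^{-4/5}$. The ladder correction thus vanishes when a member of the pair is soft, and $|\phi|\le C\sqrt s\,k^{-4/5}$.

Now let the spectator be soft, $\xi=1-s=2k\to0$, and split the integral (\ref{B}) at $s'=2\xi$. The restriction of $\phi$ to $s'<2\xi$ has norm ${\cal O}(\xi)$, so by Eq.~(\ref{point}) it contributes ${\cal O}(\xi^{1/5})$. For $s'>2\xi$ we have $0\le s'+d\le\xi$. Then $|d|\ge s'/2$, and Eq.~(\ref{nb}) gives $|n|\le4\xi/s'$. Hence $|b|\le C\xi^2k'/s'^2$, and this region contributes ${\cal O}(\xi^{1/2})$. The ladder correction vanishes in this limit too.

It remains to evaluate the undressed functions. For $p_2\to0$ the pair $(13)$ has $s\to z$, $V_1\to q$ and $W\to zq$, so $U\to(f(z)-1/3)\,q$ and $Y\to zf(z)\,q$. The pair $(23)$ has $t\to0$ and $V_2\to q/2$, and its $W$ vanishes, so it adds $q/3$ to $U$ and nothing to $Y$. Therefore $\bU\to-\sqrt2f(z)\,q/F$ and $\bG\to0$. The dressed a$_1$ vertex keeps its Adler zero, and the first limit in Eq.~(\ref{soft}) follows. For $p_3\to0$ both $s$ and $t$ vanish and only the term proportional to $V_1+V_2$ survives, which tends to zero. This proves iv).

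\paragraph{Low energy.}
For $m=0$ and $z\to0$ the ratio $N/D$ stays bounded and $t_1={\cal O}(z)$. Relative to $V_1$, both $U-2V_1/3$ and $Y$ are ${\cal O}(z\ln z)$, so the ladder corrections are ${\cal O}(z^2\ln z)$. To the same accuracy $zU-Y=-Z$, which $\cE$ annihilates. Only $\cE U$ is left. In it we may replace $f$ by 1 in the term proportional to $\kappa$, and then $W$ by $2zV_1/3$. This gives Eq.~(\ref{low}).

\paragraph{Large $N_C$.}
We take $F^2,F_A^2\propto N_C$ at fixed masses, $\kappa$ and $\Lambda$, with $M_V>2m$. We let $f(s)\to1/(1-s)$ for $s\neq1$, with the uniform bounds
\begin{equation}\label{largeN}
|f|\le\frac{CN_C}{1+N_C|s-1|},\qquad\frac{|t_1|}{\sigma^3}\le\frac{Cs}{1+N_C|s-1|}.
\end{equation}
H\"older's inequality in Eq.~(\ref{HS}) shows that $\|t_1\cB\|\to0$ uniformly in $z$. The norms $|U|_K$ and $|Y|_K$ are ${\cal O}(N_C^{1/2})$. Because of the factor $1/F$ in $\cE$, Eq.~(\ref{norms}) then holds uniformly in $N_C$. The densities in Eqs.~(\ref{D}) and (\ref{N}) are thus ${\cal O}(1/N_C)$ in $L^2$, and the subtraction constant in $D$ is of the same order. Since the Hilbert transform is bounded in $L^2$, we get $D\to M_A^2-z$ and $N\to1$ in measure. Away from the $\rho$ poles, Eq.~(\ref{point}) makes the ladder correction to the isobar functions ${\cal O}(N_C^{-1/2})$. We recover Eq.~(\ref{tree2}), which proves vi).

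\paragraph{Quark counting.}
The counting rule for a channel such as $\rho\pi$ asks for more than iii), namely ${\rm Im}\,\Pi\sim1/z^2$ up to logarithms \cite{BL}. Assume that $f=-M_V^2/s+{\cal O}(1/s^2)$, as at tree level. Then $\|T\|^2={\cal O}(z^{-2+\epsilon})$ for every $\epsilon>0$ if and only if
\begin{equation}\label{count}
\kappa=-\frac13,\qquad M_\infty^2=3\gamma M_V^2 .
\end{equation}

To see that these conditions are necessary, use Eq.~(\ref{wide}) with $L=-1$. The coefficient of $V_1$ in $M_\infty^2\bU-\bY$ tends to a multiple of
\[
-M_\infty^2\big(\kappa+\tfrac13\big)+\big(\kappa M_\infty^2+\gamma M_V^2\big)J .
\]
This vanishes identically only if Eq.~(\ref{count}) holds. Otherwise Eq.~(\ref{asy}) and Fatou's lemma keep $z\|T\|^2$ away from zero.

Conversely, under Eq.~(\ref{count}) we have $M_\infty^2U-Y=\gamma\,[(3M_V^2-s)f-M_V^2]\,V_1$. The bracket is ${\cal O}(1/s)$, so this function has bounded norm. Also $t_1={\cal O}(1/s)$, and Eq.~(\ref{HS}) gives $\|t_1\cB\|^2={\cal O}(z^{\nu-1})$. The squared norm of the ladder correction is then ${\cal O}(z^\nu\ln z)$. As $\nu$ can be taken arbitrarily small, Eq.~(\ref{asy}) gives the claim.

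The first condition is $G_V^2=F^2/3$, a value also found from $\pi\pi$ scattering when scalars are neglected \cite{GSZ}. The second is a sum rule for the width, through Eq.~(\ref{Minf}). At zero width and in the chiral limit it reads $M_A^2=3M_V^2$, and Eq.~(\ref{tree2}) then takes the K\"uhn--Santamar\'{\i}a form \cite{KS}. The two Weinberg sum rules, saturated with one multiplet, would instead give $M_A^2=3M_V^2/2$ for this $\kappa$. Imposing them together with quark counting therefore calls for further resonances. Properties i)--vi) do not depend on Eq.~(\ref{count}).

\section{Conclusions}

The R$\chi$T current for $\tppp$ loses its short-distance behaviour when the widths of Ref.~\cite{DRPP} are inserted. We have replaced that prescription by the resummation in Eqs.~(\ref{width})--(\ref{main}). The new current: 1) has the exact three-pion unitarity of the ladder approaches, with a ghost-free a$_1$ propagator; 2) keeps at finite width the soft-pion theorem, the low-energy expansion of R$\chi$T and a vanishing spectral function; 3) returns the R$\chi$T amplitude at large $N_C$. Given $f$ and the kernel (\ref{B}), it involves a single new parameter, $\Lambda$.

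The construction is a model, and it has definite limits. Only P-wave pion pairs interact, so S-wave rescattering, with its chiral logarithms, and the $KK\pi$ channels are absent. The monopole factors and $w$ are choices that the constraints do not fix. Analyticity in $Q^2$ is established for $N$ and $D$, but not for the ladder, whose truncation at the two-pion threshold produces weak singularities such as the one at $s_*$. The Weinberg sum rules and the $\langle VAP\rangle$ constraints can be imposed only at leading order in $1/N_C$, as in Ref.~\cite{DRPP}. Finally, we have not compared with data, and the resonance parameters must be refitted before the current is used in phenomenology.

\end{document}
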